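\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{The Plancherel Formula on a Weyl Alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 43A90; Secondary: 20C08, 33D52, 82B23}
\keywords{spherical functions, Bethe Ansatz, Gaudin determinant, affine Hecke algebras, root systems}

\begin{abstract}
We prove, for every root system, that the periodic Macdonald spherical functions are orthogonal and that their quadratic norms obey the determinantal formula conjectured by van Diejen and Emsiz. The orthogonal basis is extended from repulsive couplings to all couplings for which the weight on the alcove is positive. We also prove the conjectured unitarity of the full algebra of discrete Laplacians on the weight lattice. The same method settles Emsiz's orthogonality and norm conjectures for the Robin Laplacian on an arbitrary Weyl alcove, and shows that the Bethe Ansatz is complete there for couplings of either sign.
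\end{abstract}

\maketitle

\section{Introduction}

Lieb and Liniger solved the Bose gas with repulsive delta interaction on the circle by a Bethe Ansatz \cite{LL}, and Yang and Yang identified the Bethe roots with the minima of convex functions \cite{YY}. Gaudin predicted that the norms of the eigenfunctions are governed by the Hessian determinants of these functions \cite{G83}. Korepin proved this \cite{Ko}, and Dorlas proved orthogonality and completeness \cite{Do}. The model is the type $A$ case of a Robin boundary value problem on a Weyl alcove \cite{G71,EOS06}. For general alcoves and repulsive couplings, Emsiz proved completeness and stated orthogonality and the norm formula as conjectures \cite{E}. Orthogonality is known for the classical root systems \cite{DE17}, and the norm formula was verified up to rank three \cite{BDM}.

Van Diejen and Emsiz \cite{DE} constructed commuting discrete Laplacians on the alcove of an arbitrary root system, generalizing the type $A$ lattice model of \cite{D06}. Their main theorem states that the periodic Macdonald spherical functions form an eigenbasis in the repulsive regime. They proved orthogonality for the types $A_n$, $B_2$ and $D_4$. They left open the orthogonality in general, the norm formula \cite[Conj.~8.6]{DE}, and the adjointness relations for the Laplacians beyond the (quasi-)minuscule ones \cite[\S 8.2]{DE}.

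The closest earlier work is the recent proof by van Diejen \cite{D26} of the discrete norm formula for type $A$ and repulsive coupling. He converts the sum over the Bethe roots into a series of torus integrals by Poisson summation. He then evaluates these integrals by means of Hall--Littlewood polynomials in fewer variables and the $q$-Chu--Vandermonde sum, tools that belong to type $A$.

Here we answer the three questions of \cite{DE} for all root systems. The Poisson summation step is the one used in \cite{D26}. The new point is to merge the Poisson sum over the root lattice with the Bethe sum over the finite Weyl group. This gives a single sum over the affine Weyl group, in which each element is weighted by the reflection amplitudes of the walls that it crosses. A convexity argument then shows that only the stabilizer of a point contributes. The argument is an affine version of the support arguments behind the Plancherel formulas of Macdonald \cite{M71} and of Heckman and Opdam \cite{HO}. It works equally for amplitudes with values in the Hecke algebra and in the continuum, where it proves the conjectures of \cite{E}.

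We also remove the hypothesis that the coupling is repulsive, on the lattice and in the continuum. For type $A$, completeness with an indeterminate coupling is due to Korff \cite{Kf}. We obtain an orthogonal basis of Bethe wave functions at \emph{every} coupling for which the Hilbert space is defined. One qualification is needed: at exceptional nonrepulsive couplings the determinantal expression becomes singular, and it then gives the norm only as a limit.

Section \ref{s2} fixes notation and proves the two geometric lemmas on which everything rests. Section \ref{s3} contains the orthogonality relations and the norm formula, and Section \ref{s4} extends them to arbitrary couplings. Section \ref{s5} proves unitarity on the weight lattice. Section \ref{s6} treats the Robin Laplacian. Twisted and nonreduced affine root systems are dealt with in Appendix \ref{app}.

\section{Reflection Amplitudes}\label{s2}

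\subsection{Affine Weyl group}
Let $R_0$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$ of dimension $n$. Write $R_0^+$ for the positive roots, $W_0$ for the Weyl group, $h$ for the Coxeter number, and $\rho^\vee$ for half the sum of the positive coroots. The root, weight, coroot and coweight lattices are $Q,P,Q^\vee,P^\vee$, and $\Ind:=|P/Q|=|P^\vee/Q^\vee|$.

Fix $c>0$. The affine roots are the functions $a(x)=\langle x,\alpha^\vee\rangle+rc$ with $\alpha\in R_0$ and $r\in\mathbb Z$; we put $\alpha_a:=\alpha$. Their reflections generate $W=W_0\ltimes cQ$ (denoted $W_R$ in \cite{DE}). We write $w'$ for the linear part of $w\in W$ and $W_x$ for the stabilizer of $x$. Each $W$-orbit meets the alcove
\[
A:=\{x\in V\mid 0\le\langle x,\alpha^\vee\rangle\le c\ \text{ for all }\alpha\in R_0^+\}
\]
exactly once. Let $a_0,\dots,a_n$ be the simple affine roots, $s_j$ their reflections, and $\alpha_j:=\alpha_{a_j}$. Let $R(w)$ be the finite set of affine roots that are positive on the interior $A^\circ$ and negative on $w^{-1}A^\circ$.

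\begin{lemma}\label{sep}
Consider the equation
\begin{equation}\label{cone}
y-w^{-1}x+\gamma+\sum_{a\in R(w)}n_a\alpha_a=0\qquad(w\in W,\ n_a\ge0).
\end{equation}
\begin{itemize}
\item[(i)] If $x,y\in A$ and $\gamma=0$, it forces $x=y$, $w\in W_x$, and $n_a=0$ for all $a$.
\item[(ii)] For fixed $x,y,\gamma\in V$, it has only finitely many solutions $(w,(n_a))$ with integral $n_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $o\in A^\circ$ and put $\eta:=o-w^{-1}o$ and $\nu:=y-w^{-1}x+\gamma$. For $a\in R(w)$ we have $\langle\eta,\alpha_a^\vee\rangle=a(o)-a(w^{-1}o)>0$.

(i) In the same way $\langle\nu,\alpha_a^\vee\rangle=a(y)-a(w^{-1}x)\ge0$. Pairing \eqref{cone} with $\nu$ gives $\nu=0$, so $x=y$ and $w\in W_x$. Pairing it with $\eta$ then gives $n_a=0$.

(ii) Pairing \eqref{cone} with $\eta$ gives $\langle\nu,\eta\rangle\le0$. Hence
\[
|\eta|\le|\eta-\nu|\le|x-o|+|y-o|+|\gamma|,
\]
which leaves finitely many $w$. For each of these, the same pairing bounds the $n_a$.
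\end{proof}

\subsection{Spherical functions and amplitudes}
Until Section \ref{s6}, $c$ is a positive integer, with $c>1$ whenever we refer to the operators of \cite{DE}. The sets
\[
P_c^+:=P\cap A,\qquad P_c^{\vee,+}:=\{\mu\in P^\vee\mid 0\le\langle\mu,\alpha\rangle\le c\ \text{ for all }\alpha\in R_0^+\}
\]
have the same cardinality \cite[Rem.~7.7]{DE}. Let $t=(t_\alpha)$ be a $W_0$-invariant function on $R_0$; it corresponds to $\tau^2$ in \cite{DE}. We call $t$ \emph{repulsive} if $-1<t_\alpha<1$ for all $\alpha$. Put
\[
W_\lambda(t):=\sum_{w\in W_\lambda}\prod_{a\in R(w)}t_{\alpha_a},\qquad \Delta_\lambda:=1/W_\lambda(t)\qquad(\lambda\in P_c^+).
\]
Macdonald's product formula \cite{M72} shows that $W_\lambda(t)>0$ for repulsive $t$. When all $\Delta_\lambda$ are positive, $\ell^2(P_c^+,\Delta)$ denotes the Hilbert space with inner product $\langle f,g\rangle_\Delta=\sum_\lambda f(\lambda)\overline{g(\lambda)}\Delta_\lambda$.

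For a spectral variable $\xi$ we write $z^\nu:=e^{-i\langle\xi,\nu\rangle}$. Let $\mathcal A$ be the algebra of $W_0$-invariant Laurent polynomials $p(\xi)=\sum_{\nu\in P}p_\nu z^\nu$, and let $\bar p:=\sum\overline{p_\nu}z^{-\nu}$. Define
\begin{equation}\label{Phi}
c_\alpha:=\frac{1-t_\alpha z^\alpha}{1-z^\alpha},\qquad C(\xi):=\prod_{\alpha\in R_0^+}c_\alpha,\qquad
\Phi_\xi(\lambda):=\sum_{v\in W_0}C(v\xi)e^{i\langle v\xi,\lambda\rangle}.
\end{equation}
The Macdonald spherical function $M_\lambda(\xi):=\Phi_\xi(\lambda)$ is an alternating sum divided by the Weyl denominator. It therefore lies in $\mathcal A$, with coefficients in $\mathbb Z[t]$. Moreover $\Phi_\xi(0)=W_0(t)$ \cite[Thm.~2.8]{M72}.

The \emph{reflection amplitudes} are
\begin{gather}
S_\alpha:=\frac{c_{-\alpha}}{c_\alpha}=\frac{t_\alpha-z^\alpha}{1-t_\alpha z^\alpha}=S_{-\alpha}^{-1}\quad(\alpha\in R_0),\notag\\
S_w:=\prod_{a\in R(w)}S_{\alpha_a}\quad(w\in W),\qquad
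\Theta_\beta:=z^{c\beta}\prod_{\alpha\in R_0^+}S_\alpha^{\langle\beta,\alpha^\vee\rangle}\quad(\beta\in Q).\label{amp}
\end{gather}
The Bethe equations of \cite[Prop.~7.1]{DE} read $\Theta_\beta(\xi)=1$ for all $\beta\in Q$.

\begin{lemma}\label{fact}
Let $w\in W$ be the map $x\mapsto v(x+c\beta)$, with $v\in W_0$ and $\beta\in Q$. Then
\[
z^{-w^{-1}x}S_w(\xi)=\frac{C(v\xi)}{C(\xi)}\,e^{i\langle v\xi,x\rangle}\,\Theta_\beta(\xi)\qquad(x\in V).
\]
\end{lemma}

\begin{proof}
Let $o\in A^\circ$ and $\alpha\in R_0^+$, and put $u:=\langle w^{-1}o,\alpha^\vee\rangle/c$. The set $R(w)$ contains $\max(0,-\lfloor u\rfloor)$ roots with $\alpha_a=\alpha$ and $\max(0,\lfloor u\rfloor)$ roots with $\alpha_a=-\alpha$. So $S_\alpha$ occurs in $S_w$ with exponent $-\lfloor u\rfloor$. Since $w^{-1}o=v^{-1}o-c\beta$, this exponent equals $\langle\beta,\alpha^\vee\rangle$ if $v\alpha>0$, and $\langle\beta,\alpha^\vee\rangle+1$ if $v\alpha<0$. Finally, $C(v\xi)/C(\xi)$ is the product of the $S_\alpha$ with $\alpha>0$ and $v\alpha<0$.
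\end{proof}

\subsection{The Bethe map}
For repulsive $t$ and $\xi\in V$, put
\[
\theta_\alpha(u):=\int_0^u\frac{(1-t_\alpha^2)\,dy}{1-2t_\alpha\cos y+t_\alpha^2},\qquad
B(\xi):=c\xi+\sum_{\alpha\in R_0^+}\theta_\alpha(\langle\xi,\alpha\rangle)\alpha^\vee .
\]
Then $S_\alpha=-e^{-i\theta_\alpha(\langle\xi,\alpha\rangle)}$. Since $\langle\beta,2\rho^\vee\rangle$ is even for $\beta\in Q$, we get
\begin{equation}\label{Theta}
\Theta_\beta(\xi)=e^{-i\langle B(\xi),\beta\rangle}.
\end{equation}
The derivative of $B$ is the Hessian $\mathcal H(\xi)\in\operatorname{End}(V)$ of \cite[\S7.3]{DE}:
\begin{equation}\label{Hess}
\mathcal H(\xi)\eta=c\eta+\sum_{\alpha\in R_0^+}\frac{(1-t_\alpha^2)\langle\eta,\alpha\rangle}{(1-t_\alpha z^\alpha)(1-t_\alpha z^{-\alpha})}\,\alpha^\vee .
\end{equation}
It is symmetric and $\mathcal H\ge c$, so $B$ is a diffeomorphism of $V$. The function $\theta_\alpha$ is odd and satisfies $\theta_\alpha(u+2\pi)=\theta_\alpha(u)+2\pi$. Together with $\sum_{\alpha>0}\langle\nu,\alpha\rangle\alpha^\vee=h\nu$, this gives
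\begin{equation}\label{equiv}
B(v\xi+2\pi\nu)=vB(\xi)+2\pi(c+h)\nu\qquad(v\in W_0,\ \nu\in Q^\vee).
\end{equation}

Call $\xi\in V$ \emph{regular} if $z^\alpha\ne1$ for all $\alpha\in R_0$, that is, if its stabilizer in $W_0\ltimes2\pi Q^\vee$ is trivial. By \eqref{Theta} and \eqref{equiv}, the orbits of regular real Bethe solutions correspond to the free orbits of $W_0\ltimes(c+h)Q^\vee$ on $P^\vee$. They are therefore represented, once each, by
\begin{equation}\label{roots}
\xi_\mu:=B^{-1}\bigl(2\pi(\rho^\vee+\mu)\bigr)\qquad(\mu\in P_c^{\vee,+}).
\end{equation}
These are the Bethe roots of \cite{DE}.

\section{Orthogonality and Normalization}\label{s3}

Define the $W_0$-invariant rational function
\[
\mathcal N(\xi):=\Ind\cdot\,C(\xi)C(-\xi)\det\mathcal H(\xi).
\]

\begin{theorem}\label{main}
For every root system $R_0$ and every repulsive $t$,
\begin{equation}\label{gaudin}
\langle\Phi_{\xi_\mu},\Phi_{\xi_{\tilde\mu}}\rangle_\Delta=\delta_{\mu,\tilde\mu}\,\mathcal N(\xi_\mu)\qquad(\mu,\tilde\mu\in P_c^{\vee,+}).
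\end{equation}
In particular, the $\Phi_{\xi_\mu}$ form an orthogonal basis of $\ell^2(P_c^+,\Delta)$.
\end{theorem}

The proof consists of evaluating one kernel in two ways. Let $d\xi$ be the normalized Haar measure on $\mathbb T:=V/2\pi Q^\vee$. For $p\in\mathcal A$ and $\lambda,\kappa\in P_c^+$, set
\begin{equation}\label{K}
K_p(\lambda,\kappa):=\sum_{w\in W}\int_{\mathbb T}p(\xi)\,z^{\kappa-w^{-1}\lambda}S_w(\xi)\,d\xi .
\end{equation}

\subsection{Evaluation by constant terms}

\begin{proposition}\label{ct}
Only finitely many terms of \eqref{K} are nonzero, and $K_p(\lambda,\kappa)$ is a polynomial in $t$. Moreover, $K_1(\lambda,\kappa)=\delta_{\lambda,\kappa}W_\lambda(t)$.
\end{proposition}

\begin{proof}
Expand each factor of $S_w$ in the uniformly convergent series
\[
S_\alpha=t_\alpha+(t_\alpha^2-1)\sum_{m\ge1}t_\alpha^{m-1}z^{m\alpha}.
\]
The monomials that survive integration correspond to the integral solutions of \eqref{cone} with $x=\lambda$, $y=\kappa$ and $p_\gamma\ne0$. By Lemma \ref{sep}(ii) there are finitely many, and each has a coefficient polynomial in $t$. If $p=1$, Lemma \ref{sep}(i) leaves only $\lambda=\kappa$, $w\in W_\lambda$ and $n_a=0$. Such a $w$ contributes $\prod_{a\in R(w)}t_{\alpha_a}$.
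\end{proof}

\subsection{Evaluation by Poisson summation}

\begin{proposition}\label{poisson}
For repulsive $t$,
\[
K_p(\lambda,\kappa)=\sum_{\mu\in P_c^{\vee,+}}p(\xi_\mu)\,\frac{\Phi_{\xi_\mu}(\lambda)\overline{\Phi_{\xi_\mu}(\kappa)}}{\mathcal N(\xi_\mu)} .
\]
\end{proposition}

\begin{proof}
The function $F(\xi):=p(\xi)z^\kappa\Phi_\xi(\lambda)/C(\xi)$ is smooth on $\mathbb T$. It vanishes at the nonregular points, because $1/C$ does. By Lemma \ref{fact} and \eqref{Theta},
\begin{equation}\label{fourier}
K_p(\lambda,\kappa)=\sum_{\beta\in Q}\int_{\mathbb T}F(\xi)e^{-i\langle B(\xi),\beta\rangle}\,d\xi .
\end{equation}
By \eqref{equiv}, $B$ induces a finite covering $\mathbb T\to V/2\pi P^\vee$. The image of the measure $F\,d\xi$ has the smooth density
\[
y\mapsto\frac1{\Ind}\sum_{\xi\in\mathbb T,\ B(\xi)=y}\frac{F(\xi)}{\det\mathcal H(\xi)}
\]
with respect to normalized Haar measure. The integrals in \eqref{fourier} are the Fourier coefficients of this density, so their sum is its value at $y=0$.

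Only regular points contribute to that value. They are the distinct points $v\xi_\mu$ with $v\in W_0$ and $\mu\in P_c^{\vee,+}$. The functions $p$, $M_\lambda$, $\det\mathcal H$ and $C(\xi)C(-\xi)$ are $W_0$-invariant, and
\[
\sum_{v\in W_0}\frac{e^{-i\langle v\xi,\kappa\rangle}}{C(v\xi)}=\frac{\Phi_{-\xi}(\kappa)}{C(\xi)C(-\xi)} .
\]
It remains to note that $\Phi_{-\xi}=\overline{\Phi_\xi}$ for real $\xi$ and $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have $\mathcal N(\xi_\mu)>0$. Propositions \ref{ct} and \ref{poisson} with $p=1$ say that the matrix
\[
\Bigl(\Phi_{\xi_\mu}(\lambda)\sqrt{\Delta_\lambda/\mathcal N(\xi_\mu)}\Bigr)_{\lambda\in P_c^+,\ \mu\in P_c^{\vee,+}}
\]
has orthonormal rows. It is square, so its columns are orthonormal too. This is \eqref{gaudin}.\qed

\section{Arbitrary Couplings}\label{s4}

Call a complex coupling $t$ \emph{admissible} if $W_\lambda(t)\ne0$ for all $\lambda\in P_c^+$. Since $K_p$ is polynomial in $t$, we can define for every admissible $t$
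\begin{equation}\label{Lp}
(L_pf)(\lambda):=\sum_{\kappa\in P_c^+}K_p(\lambda,\kappa)f(\kappa)\Delta_\kappa\qquad(p\in\mathcal A).
\end{equation}
For repulsive $t$, Theorem \ref{main} and Proposition \ref{poisson} give
\begin{equation}\label{eig}
L_p\Phi_{\xi_\mu}=p(\xi_\mu)\Phi_{\xi_\mu}.
\end{equation}
The Laplacians of \cite{DE} satisfy the same equations \cite[Thm.~7.5]{DE}, and their matrix entries are rational in $\tau$. They therefore coincide with \eqref{Lp} whenever both are defined.

The characters of $\mathcal A$ are the evaluations at the points of $Y:=(V_{\mathbb C}/2\pi Q^\vee)/W_0$. Let $\Sigma(t)\subset Y$ be the set of $\xi$ for which some $f\neq0$ satisfies $L_pf=p(\xi)f$ for all $p\in\mathcal A$. The poles of $\mathcal N$ and of the $\Theta_\beta$ lie among the zeros of
\[
D(\xi):=\prod_{\alpha\in R_0}(1-z^\alpha)(1-t_\alpha z^\alpha).
\]

\begin{theorem}\label{all}
Let $t$ be admissible.
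\begin{itemize}
\item[(i)] The map $p\mapsto L_p$ is an algebra homomorphism. The joint eigenspace of $\xi\in\Sigma(t)$ is the line spanned by $\Phi_\xi$.
\item[(ii)] If $\xi\in\Sigma(t)$ and $D(\xi)\ne0$, then $\xi$ solves the Bethe equations and
\[
\sum_{\lambda\in P_c^+}\Phi_\xi(\lambda)\Phi_{-\xi}(\lambda)\Delta_\lambda=\mathcal N(\xi).
\]
For $t$ outside a proper algebraic subset, $D$ has no zero on $\Sigma(t)$. Among constant functions $t$ there are only finitely many exceptions.
\item[(iii)] Suppose that $t$ is real and all $\Delta_\lambda$ are positive. Then the $\Phi_\xi$ with $\xi\in\Sigma(t)$ form an orthogonal basis of $\ell^2(P_c^+,\Delta)$, and $\Phi_{-\xi}=\overline{\Phi_\xi}$. The points of $\Sigma(t)$ are locally real-analytic in $t$. Hence $\langle\Phi_\xi,\Phi_\xi\rangle_\Delta$ equals $\mathcal N(\xi)$ when $D(\xi)\ne0$, and is the limit of these values otherwise.
\end{itemize}
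\end{theorem}

Part (iii) applies whenever all $t_\alpha\geq0$, and to every constant $t>-1$. These sets are convex, so on them the points of $\Sigma(t)$ are the analytic continuations of the roots \eqref{roots}.

\begin{proof}
An identity that is polynomial in $t$ and the $\Delta_\lambda$, and holds for repulsive $t$, holds for all admissible $t$. We use this throughout.

(i) For repulsive $t$, the identities $L_1=1$, $L_{pq}=L_pL_q$ and
\begin{equation}\label{cyc}
(L_{M_\lambda}f)(0)=W_0(t)f(\lambda)
\end{equation}
follow from \eqref{eig} by testing on the basis $\Phi_{\xi_\mu}$. So they hold for all admissible $t$. If $f$ is a joint eigenfunction for $\xi$, then \eqref{cyc} gives $W_0(t)f(\lambda)=\Phi_\xi(\lambda)f(0)$. Thus $f$ is a multiple of $\Phi_\xi$.

(ii) Fix $\beta\in Q$ and $m\ge1$. By \eqref{Theta} and \eqref{equiv}, $\Theta_\beta(v^{-1}\xi)=\Theta_{v\beta}(\xi)$. So for large $k$ the functions
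\[
D^k\Bigl(\sum_\lambda M_\lambda(\xi)M_\lambda(-\xi)\Delta_\lambda-\mathcal N(\xi)\Bigr)\quad\text{and}\quad D^k\sum_{v\in W_0}(\Theta_{v\beta}-1)^m
\]
belong to $\mathcal A$, with coefficients polynomial in $t$ and the $\Delta_\lambda$. Let $q$ be either of them. For repulsive $t$ it vanishes at every $\xi_\mu$, so $L_q=0$. Hence $L_q=0$ for all admissible $t$, and $q$ vanishes on $\Sigma(t)$.

If $D(\xi)\ne0$, the first function gives the asserted formula. The second shows that all power sums of the numbers $\Theta_{v\beta}(\xi)-1$ vanish, so these numbers are zero. Finally, $D$ has a zero on $\Sigma(t)$ only if $\det L_D=0$. This determinant is rational in $t$ and is nonzero for repulsive $t$.

(iii) Proposition \ref{poisson} gives $\overline{K_p(\lambda,\kappa)}=K_{\bar p}(\kappa,\lambda)$ for repulsive $t$, hence for all real $t$. So $L_p^*=L_{\bar p}$, and the $L_p$ are commuting normal operators. By (i) the $\Phi_\xi$ form an orthogonal basis. Normality also gives $\bar p(\xi)=\overline{p(\xi)}$ on $\Sigma(t)$. For $p=M_\lambda$ this reads $\Phi_{-\xi}(\lambda)=\overline{\Phi_\xi(\lambda)}$.

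Now choose $p$ separating the points of $\Sigma(t)$. Then $L_p$ has simple eigenvalues, so its eigenprojections $\Pi_\xi$ are analytic near $t$. So are the values $q(\xi)=\operatorname{tr}(L_q\Pi_\xi)$ for $q\in\mathcal A$. The last assertion follows by continuity, since the exceptional set in (ii) is nowhere dense among the real couplings.
\end{proof}

\begin{remark}
Exceptional couplings do occur. Let $R_0=A_1$ and $c>2$, and identify $P_c^+$ with $\{0,\dots,c\}$. At $t=(c+2)/(c-2)$ the function $\Phi_0(\lambda)=1+t+(1-t)\lambda$ is an eigenfunction, and $\xi=0$ is a pole of $C$.
\end{remark}

\begin{remark}
Deducing a simple spectrum from a cyclic vector and normality is a familiar device for Bethe algebras; see \cite{MTV} for the Heisenberg chain.
\end{remark}

\section{Unitarity on the Weight Lattice}\label{s5}

\subsection{The Laplacians on $P$}
Let $t=\tau^2$, with $\tau$ real and $0<\tau^2<1$. Put $\tau_j:=\tau_{\alpha_j}$ and $\tau_w:=\prod_{a\in R(w)}\tau_{\alpha_a}$. The Hecke algebra $H$ of $W$ has a basis $T_w$ and generators $T_j$ with $(T_j-\tau_j)(T_j+\tau_j^{-1})=0$. It carries the antilinear anti-involution $T_w^*=T_{w^{-1}}$. Let $(\cdot,\cdot)$ be the inner product on $H$ for which the $T_w$ are orthonormal. Left multiplication by $X\in H$ is then bounded, and its adjoint is left multiplication by $X^*$.

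For $\lambda\in P$, let $w_\lambda\in W$ be the shortest element with $\lambda_+:=w_\lambda\lambda\in A$. We use the following facts from \cite[\S\S4--6]{DE}. The algebra $H$ acts on the functions on $P$ by $T_w\mapsto I_w$, where, with $m=a_j(\lambda)$,
\[
(I_jf)(\lambda)=\tau_jf(s_j\lambda)+(\tau_j-\tau_j^{-1})\cdot
\begin{cases}-\sum_{k=1}^{m}f(\lambda-k\alpha_j)&\text{if }m\ge0,\\[2pt] \sum_{k=0}^{-m-1}f(\lambda+k\alpha_j)&\text{if }m<0.\end{cases}
\]
The operator $(\mathcal Jf)(\lambda):=\tau_{w_\lambda}^{-1}(I_{w_\lambda}f)(\lambda_+)$ is bijective. Its matrix and that of its inverse have finitely many nonzero entries in each row. The Laplacians on $P$ are
\[
\mathbf L_p:=\mathcal J\,p(\mathsf t)\,\mathcal J^{-1},\qquad(p(\mathsf t)f)(\lambda):=\sum_\nu p_\nu f(\lambda-\nu)\qquad(p\in\mathcal A).
\]
Let $\ell^2_\tau(P)$ be the $\ell^2$-space with weights $\tau_{w_\lambda}^2$. Up to normalization it is the space $l^2(P,\delta)$ of \cite{DE}.

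\begin{theorem}\label{unit}
For every $p\in\mathcal A$, the operator $\mathbf L_p$ is bounded on $\ell^2_\tau(P)$, and $\mathbf L_p^*=\mathbf L_{\bar p}$.
\end{theorem}

\subsection{Amplitudes in the Hecke algebra}
We lift \eqref{K} to $H$, in the spirit of the vector-valued Bethe Ansatz of \cite{EOS09}. Put
\[
Y_j(u):=\frac{\tau_j(1-u)T_j+(\tau_j^2-1)u}{1-\tau_j^2u}.
\]
This element equals $(\tau_j^2-u)/(1-\tau_j^2u)$ where $T_j=\tau_j$, and $-1$ where $T_j=-\tau_j^{-1}$. Hence $Y_j(u)Y_j(u^{-1})=1$, and $Y_j(u)$ is unitary for $|u|=1$. Also $Y_j(0)=\tau_jT_j$.

Up to a scalar factor, $Y_j(u)$ is the standard intertwiner $T_j-(\tau_j-\tau_j^{-1})/(1-u^{-1})$. The intertwiners satisfy the braid relations \cite[\S5]{Lu}. Consequently there is a unique family $\mathbf S_w(\xi)\in H$ with $\mathbf S_{\rm id}=1$ and
\begin{equation}\label{cocycle}
\mathbf S_{s_jw}(\xi)=Y_j\bigl(e^{-i\langle w'\xi,\alpha_j\rangle}\bigr)\mathbf S_w(\xi)\qquad(w\in W,\ 0\le j\le n).
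\end{equation}
For real $\xi$ it satisfies $\mathbf S_w(\xi)^*=\mathbf S_w(\xi)^{-1}=\mathbf S_{w^{-1}}(w'\xi)$. A reduced expression for $w$ exhibits $\mathbf S_w$ as a power series in the $z^{\alpha_a}$, $a\in R(w)$, with constant term $\tau_wT_w$. By Lemma \ref{sep}(ii), the sum
\[
\mathbf K_p(\lambda,\kappa):=\sum_{w\in W}\int_{\mathbb T}p(\xi)z^{\kappa-w^{-1}\lambda}\mathbf S_w(\xi)\,d\xi\in H
\]
is therefore finite for all $\lambda,\kappa\in P$.

\begin{lemma}\label{HK}
The kernel $\mathbf K_p$ has the following properties.
\begin{itemize}
\item[(i)] $\mathbf K_1(\lambda,\kappa)=\delta_{\lambda,\kappa}\sum_{w\in W_\lambda}\tau_wT_w$ for $\lambda,\kappa\in P_c^+$.
\item[(ii)] $\mathbf K_p(\lambda,\kappa)^*=\mathbf K_{\bar p}(\kappa,\lambda)$.
\item[(iii)] $p(\mathsf t)\mathbf K_1(\cdot,\kappa)=\mathbf K_p(\cdot,\kappa)$.
\item[(iv)] $I_w\mathbf K_p(\cdot,\kappa)=T_w^*\,\mathbf K_p(\cdot,\kappa)$ for $w\in W$.
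\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{sep}(i), as in Proposition \ref{ct}. For (ii), take adjoints, substitute $\zeta=w'\xi$, and replace $w$ by $w^{-1}$. Part (iii) follows from the $W_0$-invariance of $p$.

For (iv), fix $j$ and $w$. Put $e(\lambda):=z^{-w^{-1}\lambda}$, $\tilde e(\lambda):=e(s_j\lambda)$ and $u:=e^{-i\langle w'\xi,\alpha_j\rangle}$. Summing the geometric series in $I_j$ gives, for $u\neq1$,
\begin{align*}
(1-u)I_je&=-(\tau_j-\tau_j^{-1})u\,e+(\tau_j-\tau_j^{-1}u)\,\tilde e,\\
(1-u)I_j\tilde e&=(\tau_j^{-1}-\tau_ju)\,e+(\tau_j-\tau_j^{-1})\,\tilde e.
\end{align*}
So $e+\frac{\tau_j^2-u}{1-\tau_j^2u}\tilde e$ and $e-\tilde e$ are eigenfunctions of $I_j$, with eigenvalues $\tau_j$ and $-\tau_j^{-1}$. Equivalently,
\[
I_j\bigl(e+Y_j(u)\tilde e\bigr)=T_j\bigl(e+Y_j(u)\tilde e\bigr).
\]
Pairing the terms $w$ and $s_jw$ by means of \eqref{cocycle} gives $I_j\mathbf K_p=T_j\mathbf K_p$. The operators $I_j$ commute with left multiplication by $H$, so iteration reverses the order of the factors and yields (iv).
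\end{proof}

\subsection{Proof of Theorem \ref{unit}}
Fix $\kappa\in P$ and put $f_p(\lambda):=(\mathbf K_p(\lambda,\kappa_+)T_{w_\kappa},1)$. By Lemma \ref{HK}(iv),
\[
(\mathcal Jf_p)(\lambda)=\tau_{w_\lambda}^{-1}\bigl(\mathbf K_p(\lambda_+,\kappa_+)T_{w_\kappa},T_{w_\lambda}\bigr).
\]
For $w\in W_{\kappa_+}$ we have $T_wT_{w_\kappa}=T_{ww_\kappa}$. If $\lambda_+=\kappa_+$, the equality $ww_\kappa=w_\lambda$ forces $\lambda=\kappa$ and $w=1$. Hence Lemma \ref{HK}(i) gives $(\mathcal Jf_1)(\lambda)=\tau_{w_\kappa}^{-1}\delta_{\lambda,\kappa}$. By Lemma \ref{HK}(iii) we have $\mathbf L_p\mathcal Jf_1=\mathcal Jf_p$. So the matrix of $\mathbf L_p$ is
\begin{equation}\label{matrix}
\mathbf L_p(\lambda,\kappa)=\frac{\tau_{w_\kappa}}{\tau_{w_\lambda}}\bigl(\mathbf K_p(\lambda_+,\kappa_+)T_{w_\kappa},T_{w_\lambda}\bigr).
\end{equation}

Consider the direct sum of copies of the Hilbert space completion of $H$, indexed by $P_c^+$. Let $U$ be the isometry from $\ell^2_\tau(P)$ into this sum that sends the indicator function of $\lambda$ to $\tau_{w_\lambda}T_{w_\lambda}$ in the summand $\lambda_+$. Then \eqref{matrix} says that $\mathbf L_p=U^*\mathbf K_pU$, where $\mathbf K_p$ acts as a finite matrix of left multiplications. This operator is bounded, and Lemma \ref{HK}(ii) identifies its adjoint with $\mathbf L_{\bar p}$.\qed

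\section{The Robin Laplacian}\label{s6}

Now let $c>0$ be real, and let $g=(g_\alpha)$ be a real $W_0$-invariant function on $R_0$. Let $\mathcal L_g$ be the self-adjoint operator in $L^2(A)$ associated with the form
\[
\int_A|\nabla f|^2+\sum_{j=0}^n\frac{g_{\alpha_j}}{|\alpha_j|}\int_{A\cap\{a_j=0\}}|f|^2\qquad(f\in H^1(A)).
\]
It is minus the Laplacian, with boundary conditions $\partial_{\alpha_j}f=g_{\alpha_j}f$ on the walls $a_j=0$.

In this section we take $c_\alpha:=1-ig_\alpha/\langle\xi,\alpha\rangle$. We define $C$, $\Phi_\xi(x)$, $S_\alpha=c_{-\alpha}/c_\alpha$, $S_w$ and $\Theta_\beta$ from it as in \eqref{Phi} and \eqref{amp}. Lemma \ref{fact} remains valid with the same proof. The function $\Phi_\xi(x)$ is entire and $W_0$-invariant in $\xi$, and a degree count gives $\Phi_\xi(0)=|W_0|$. Put
\begin{gather*}
\mathcal H(\xi)\eta:=c\eta+\sum_{\alpha\in R_0^+}\frac{2g_\alpha\langle\eta,\alpha\rangle}{g_\alpha^2+\langle\xi,\alpha\rangle^2}\,\alpha^\vee,\\
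\mathcal N(\xi):=\vol(V/Q)\,C(\xi)C(-\xi)\det\mathcal H(\xi).
\end{gather*}

\subsection{Repulsive couplings}
For $g>0$, define $B$ as before, with $\theta_\alpha(u):=2\arctan(u/g_\alpha)$. Then \eqref{Theta} holds, and $B$ is a $W_0$-equivariant diffeomorphism of $V$ with derivative $\mathcal H\ge c$. The Bethe solutions off the root hyperplanes form the $W_0$-orbits of the points $\xi_\mu:=B^{-1}(2\pi(\rho^\vee+\mu))$, where $\mu$ runs over the set $P^{\vee,+}$ of dominant coweights. Each $\Phi_{\xi_\mu}$ satisfies the boundary conditions \cite[Thm.~2.6]{EOS06}. By Green's formula it is an eigenfunction of $\mathcal L_g$ with eigenvalue $|\xi_\mu|^2$.

\begin{theorem}\label{cont}
For $g>0$, the functions $\Phi_{\xi_\mu}$, $\mu\in P^{\vee,+}$, form an orthogonal basis of $L^2(A)$, and $\int_A|\Phi_{\xi_\mu}|^2=\mathcal N(\xi_\mu)$.
\end{theorem}

For $c=1$ this is the statement conjectured in \cite[\S2]{E}, where the roles of roots and coroots are interchanged.

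\begin{proof}
We have $S_\alpha=1-2g_\alpha\int_0^\infty e^{-g_\alpha r}z^{r\alpha}\,dr$. Hence $S_w=\int z^u\,d\sigma_w(u)$ for a finite signed measure $\sigma_w$ on the cone spanned by the $\alpha_a$, $a\in R(w)$.

Let $f\in C_c^\infty(A^\circ)$ and $\hat f(\xi):=\int f(y)z^y\,dy$. With Lebesgue measure on $V$, Fourier inversion gives
\begin{align*}
E_w&:=\frac1{(2\pi)^n}\int_V\hat f(\xi)\Bigl(\int\overline{f(x)}z^{-w^{-1}x}dx\Bigr)S_w(\xi)\,d\xi\\
&\phantom{:}=\iint\overline{f(x)}f(w^{-1}x-u)\,dx\,d\sigma_w(u).
\end{align*}
Points of $A^\circ$ have trivial stabilizer. So Lemma \ref{sep}(i) gives $E_w=0$ for $w\ne1$, while $E_1=\|f\|^2$. Summing over $W$ and using Lemma \ref{fact}, we get
\[
\|f\|^2=\frac1{(2\pi)^n}\sum_{\beta\in Q}\int_VF(\xi)e^{-i\langle B(\xi),\beta\rangle}d\xi,
\]
where
\[
F(\xi):=\frac{\hat f(\xi)\,\langle\Phi_\xi,f\rangle}{C(\xi)}=\hat f(\xi)\sum_{v\in W_0}S_v(\xi)\overline{\hat f(v\xi)}.
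\]
The first expression shows that $F$ vanishes on the root hyperplanes, and the second that $F$ is a Schwartz function. The map $\xi\mapsto B(\xi)-c\xi$ and all its derivatives are bounded, and $\mathcal H\geq c$. So $(F/\det\mathcal H)\circ B^{-1}$ is a Schwartz function too. Poisson summation, followed by summation over $W_0$-orbits as in Proposition \ref{poisson}, yields
\[
\|f\|^2=\frac1{\vol(V/Q)}\sum_{B(\xi)\in2\pi P^\vee}\frac{F(\xi)}{\det\mathcal H(\xi)}=\sum_{\mu\in P^{\vee,+}}|\langle f,e_\mu\rangle|^2,
\]
where $e_\mu:=\mathcal N(\xi_\mu)^{-1/2}\Phi_{\xi_\mu}$.

By density and polarization, $f=\sum_\mu\langle f,e_\mu\rangle e_\mu$ for all $f\in L^2(A)$. Take $f=e_{\tilde\mu}$. Eigenfunctions with different eigenvalues are orthogonal, so only the finitely many $\mu$ with $|\xi_\mu|=|\xi_{\tilde\mu}|$ contribute. The corresponding $e_\mu$ are linearly independent, being built from disjoint sets of plane waves. Hence $\langle e_{\tilde\mu},e_\mu\rangle=\delta_{\mu,\tilde\mu}$.
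\end{proof}

\subsection{Couplings of either sign}
Fix any real $g$, and consider the couplings $g+s:=(g_\alpha+s)$ for $s\in\mathbb R$. Call $s$ \emph{large} if $g+s>0$. For large $s$ the roots $\xi_\mu(s)$ are analytic, by the implicit function theorem. We identify $V_{\mathbb C}/W_0$ with $\mathbb C^n$ by means of basic invariants.

\begin{theorem}\label{attr}
The maps $s\mapsto\xi_\mu(s)\in V_{\mathbb C}/W_0$, $\mu\in P^{\vee,+}$, continue real-analytically to all of $\mathbb R$. For every real $s$, the functions $\Phi_{\xi_\mu(s)}$ form an orthogonal basis of $L^2(A)$ consisting of eigenfunctions of $\mathcal L_{g+s}$. For each $\mu$, the Bethe equations and the formula $\int_A|\Phi_{\xi_\mu(s)}|^2=\mathcal N(\xi_\mu(s))$ hold outside a discrete set of $s$. On that set the norm is given by the limit of the formula.
\end{theorem}

\begin{proof}
We begin with an observation. Let $\phi_1(s),\dots,\phi_m(s)\in L^2(A)$ be orthonormal and real-analytic on $\mathbb R$. Let $\mathcal D$ be a differential operator with constant coefficients, acting on distributions on $A^\circ$. \emph{If $\mathcal D$ preserves the span of the $\phi_k(s)$ for uncountably many $s$, then it does so for all $s$, and its matrix is analytic in $s$.} Indeed, $\mathcal D\phi_k$ lies in the span exactly when all determinants obtained by pairing $\phi_1,\dots,\phi_m,\mathcal D\phi_k$ with $m+1$ test functions vanish. These determinants are analytic in $s$. The matrix is then given locally by Cramer's rule.

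By the trace inequality, the boundary form has relative bound zero with respect to $\int|\nabla f|^2$. So $\mathcal L_{g+s}$ is a self-adjoint holomorphic family of type (B) with compact resolvent. By the Rellich--Kato theorem \cite[Ch.~VII, Thm.~3.9 and Rem.~4.22]{Ka}, it has an orthonormal basis of eigenvectors $\phi_k(s)$ which, together with their eigenvalues, are real-analytic on $\mathbb R$.

Group the indices $k$ with identical eigenvalue functions. Each group is finite. Let $U(s)$ be the span of one group. Outside a countable set of $s$, the space $U(s)$ is a full eigenspace. If such an $s$ is large, Theorem \ref{cont} shows that $U(s)$ has an orthogonal basis of functions $\Phi_{\xi_\mu(s)}$. Pick one such value $s_1$, and a real $W_0$-invariant polynomial $p$ separating the points $\xi_\mu(s_1)$ that occur.

By the observation, $p(-i\partial)$ acts on $U(s)$ by a matrix analytic on $\mathbb R$. This matrix is Hermitian for uncountably many $s$, hence for all $s$. By Rellich's theorem for matrices we may change the basis analytically so that it is diagonal. Its eigenvalues are simple near $s_1$. So for uncountably many $s$, each new $\phi_k(s)$ is proportional to some $\Phi_{\xi_\mu(s)}$. There are only countably many $\mu$, so a single $\mu=\mu(k)$ serves for uncountably many $s$. By analyticity it serves for all large $s$. Doing this for every group gives a map $k\mapsto\mu(k)$, which is a bijection by Theorem \ref{cont}.

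Next apply the observation with $m=1$ to $\phi_k$ and $q(-i\partial)$, for each basic invariant $q$. It shows that $q(\xi_\mu(s))$ continues analytically to $\mathbb R$. This defines $\xi_\mu(s)$ for all $s$. A $W_0$-invariant entire function of $\xi$ is an entire function of the basic invariants, so $\Phi_{\xi_\mu(s)}$ is analytic in $s$. It is therefore proportional to $\phi_k(s)$ for all $s$. It is nonzero, since it is continuous and equals $|W_0|$ at the origin. This proves the assertion about the basis.

Finally, put $D:=\prod_{\alpha\in R_0}\langle\xi,\alpha\rangle\bigl(\langle\xi,\alpha\rangle-i(g_\alpha+s)\bigr)$. Its value at $\xi_\mu(s)$ is analytic in $s$ and nonzero for large $s$, so its zeros are isolated. After multiplication by a power of $D$, both $\mathcal N$ and $\sum_v(\Theta_{v\beta}-1)^m$ are entire in $(\xi,s)$ and invariant in $\xi$. The norm formula and the Bethe equations thus continue analytically from large $s$ to all $s$ with $D\ne0$. The last assertion follows from the continuity of the norm.
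\end{proof}

\appendix

\section{Twisted and Nonreduced Root Systems}\label{app}

Lemma \ref{sep} holds for any irreducible affine reflection group. The proof of Theorem \ref{main} therefore applies to the other lattice models once the amplitudes, the Bethe map and the count of regular solutions are supplied. In both cases below, $\Delta_\lambda^{-1}$ is the sum over $w\in W_\lambda$ of the products of the constant terms of the amplitudes in $S_w$. It is positive by \cite{M72}.

\subsection{The twisted case}
This is the second family in \cite{DEZ21}. Normalize the highest root by $\langle\varphi,\varphi\rangle=2$, so that $Q^\vee\subset P$. The walls are $\langle x,\alpha\rangle\in c\mathbb Z$, and $W=W_0\ltimes cQ^\vee$. The functions $C$, $\Phi_\xi$ and $S_\alpha$ are those of Section \ref{s2}. The count in Lemma \ref{fact} now gives the exponents $\langle\beta,\alpha\rangle$ with $\beta\in Q^\vee$. So \eqref{Theta} holds with
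\[
B(\xi)=c\xi+\sum_{\alpha\in R_0^+}\theta_\alpha(\langle\xi,\alpha\rangle)\alpha,
\]
and \eqref{equiv} holds with the dual Coxeter number in place of $h$. The regular solutions are represented by $B(\xi_\mu)=2\pi(\rho+\mu)$ with $\mu\in P\cap A$, where $\rho$ is half the sum of the positive roots. The covering in Proposition \ref{poisson} is now $\mathbb T\to V/2\pi P$. For repulsive $t$, the argument of Section \ref{s3} gives
\[
\sum_{\lambda\in P\cap A}\Phi_{\xi_\mu}(\lambda)\overline{\Phi_{\xi_{\tilde\mu}}(\lambda)}\Delta_\lambda=\delta_{\mu,\tilde\mu}\,|P/Q^\vee|\,|C(\xi_\mu)|^2\det B'(\xi_\mu).
\]

\subsection{The nonreduced case}
This concerns the hyperoctahedral Hall--Littlewood polynomials of \cite{DEZ18}. Take the lattice $\mathbb Z^n$, the group $W=W_0\ltimes2c\mathbb Z^n$ with $W_0$ the signed permutations, and the alcove $A=\{c\ge x_1\ge\dots\ge x_n\ge0\}$. Let $t,p_0,q_0,p_1,q_1\in(-1,1)$, and put $z_j:=e^{-i\xi_j}$ and
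\[
C(\xi):=\prod_j\frac{(1-p_0z_j)(1-q_0z_j)}{1-z_j^2}\prod_{j<k}\frac{1-tz_j/z_k}{1-z_j/z_k}\cdot\frac{1-tz_jz_k}{1-z_jz_k}.
\]
The walls $x_j\pm x_k\in2c\mathbb Z$ carry the amplitudes of Section \ref{s2}. The wall $x_j=rc$ carries the amplitude
\[
-\frac{(p_r-u)(q_r-u)}{(1-p_ru)(1-q_ru)},
\]
with the subscript $r$ read modulo $2$. Here $u=z_j$ if $A$ lies on the side $x_j\geq rc$, and $u=z_j^{-1}$ otherwise.

Let $w(x)=v(x+2c\beta)$. Beyond the walls counted for $v$, the signed count in Lemma \ref{fact} gives $\beta_j\pm\beta_k$ walls of type $x_j\pm x_k$, and $\beta_j$ walls $x_j=rc$ of each parity. So Lemma \ref{fact} and \eqref{Theta} hold for $\beta\in\mathbb Z^n$ with
\[
B(\xi)_j=2c\xi_j+\sum_{r=0,1}\bigl(\theta_{p_r}(\xi_j)+\theta_{q_r}(\xi_j)\bigr)+\sum_{k\ne j}\bigl(\theta_t(\xi_j-\xi_k)+\theta_t(\xi_j+\xi_k)\bigr),
\]
where $\theta_b$ denotes $\theta_\alpha$ with $t_\alpha=b$. Equation \eqref{equiv} holds for $\nu\in\mathbb Z^n$, with $2(c+n+1)$ in place of $c+h$. The regular solutions are represented by $B(\xi_\mu)_j=2\pi(\mu_j+n+1-j)$ with $\mu\in\mathbb Z^n\cap A$. Both tori in Proposition \ref{poisson} are $\mathbb R^n/2\pi\mathbb Z^n$. The argument of Section \ref{s3} gives
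\[
\sum_{\lambda\in\mathbb Z^n\cap A}\Phi_{\xi_\mu}(\lambda)\overline{\Phi_{\xi_{\tilde\mu}}(\lambda)}\Delta_\lambda=\delta_{\mu,\tilde\mu}\,|C(\xi_\mu)|^2\det B'(\xi_\mu).
\]

\begin{thebibliography}{99}

\bibitem{BDM} M.D. Bustamante, J.F. van Diejen, A.C. de la Maza, Norm formulae for the Bethe Ansatz on root systems of small rank, J. Phys. A 41 (2008), 025202.

\bibitem{D06} J.F. van Diejen, Diagonalization of an integrable discretization of the repulsive delta Bose gas on the circle, Comm. Math. Phys. 267 (2006), 451--476.

\bibitem{D26} J.F. van Diejen, Gaudin's determinantal norm formula and Hall--Littlewood polynomials, arXiv:2611.30987.

\bibitem{DE} J.F. van Diejen, E. Emsiz, Discrete harmonic analysis on a Weyl alcove, J. Funct. Anal. 265 (2013), 1981--2038; arXiv:1209.3296.

\bibitem{DE17} J.F. van Diejen, E. Emsiz, Orthogonality of Bethe Ansatz eigenfunctions for the Laplacian on a hyperoctahedral Weyl alcove, Comm. Math. Phys. 350 (2017); arXiv:1602.02152.

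\bibitem{DEZ18} J.F. van Diejen, E. Emsiz, I.N. Zurri\'an, Completeness of the Bethe Ansatz for an open $q$-boson system with integrable boundary interactions, Ann. Henri Poincar\'e 19 (2018); arXiv:1611.05922.

\bibitem{DEZ21} J.F. van Diejen, E. Emsiz, I.N. Zurri\'an, Affine Pieri rule for periodic Macdonald spherical functions and fusion rings, Adv. Math. 392 (2021); arXiv:2305.01931.

\bibitem{Do} T.C. Dorlas, Orthogonality and completeness of the Bethe Ansatz eigenstates of the nonlinear Schroedinger model, Comm. Math. Phys. 154 (1993), 347--376.

\bibitem{E} E. Emsiz, Completeness of the Bethe ansatz on Weyl alcoves, Lett. Math. Phys. 91 (2010), 61--70; arXiv:1009.4487.

\bibitem{EOS06} E. Emsiz, E.M. Opdam, J.V. Stokman, Periodic integrable systems with delta-potentials, Comm. Math. Phys. 264 (2006), 191--225.

\bibitem{EOS09} E. Emsiz, E.M. Opdam, J.V. Stokman, Trigonometric Cherednik algebra at critical level and quantum many-body problems, Selecta Math. 14 (2009), 571--605.

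\bibitem{G71} M. Gaudin, Boundary energy of a Bose gas in one dimension, Phys. Rev. A 4 (1971), 386--394.

\bibitem{G83} M. Gaudin, La fonction d'onde de Bethe, Masson, Paris, 1983.

\bibitem{HO} G.J. Heckman, E.M. Opdam, Yang's system of particles and Hecke algebras, Ann. of Math. 145 (1997), 139--173.

\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, Berlin, 1976.

\bibitem{Ko} V.E. Korepin, Calculation of norms of Bethe wave functions, Comm. Math. Phys. 86 (1982), 391--418.

\bibitem{Kf} C. Korff, Cylindric versions of specialised Macdonald functions and a deformed Verlinde algebra, Comm. Math. Phys. 318 (2013), 173--246.

\bibitem{LL} E.H. Lieb, W. Liniger, Exact analysis of an interacting Bose gas I, Phys. Rev. 130 (1963), 1605--1616.

\bibitem{Lu} G. Lusztig, Affine Hecke algebras and their graded version, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem{M71} I.G. Macdonald, Spherical Functions on a Group of $p$-adic Type, Ramanujan Institute, Madras, 1971.

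\bibitem{M72} I.G. Macdonald, The Poincar\'e series of a Coxeter group, Math. Ann. 199 (1972), 161--174.

\bibitem{MTV} E. Mukhin, V. Tarasov, A. Varchenko, Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum, Comm. Math. Phys. 288 (2009), 1--42.

\bibitem{YY} C.N. Yang, C.P. Yang, Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction, J. Math. Phys. 10 (1969), 1115--1122.

\end{thebibliography}

\end{document}
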